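\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\1{\mathbf 1}
\def\cE{\mathcal E}
\def\cS{\mathcal S}
\def\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{Fluctuations of random max-plus and min-max systems\\ without memory loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compositions of random max-plus matrices, and more generally of random min-max functions, describe discrete event systems and repeated games in a random environment. Their law of large numbers needs no structural hypothesis. The known central limit theorems need the memory loss property, or a similar condition that keeps the coordinates together.

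We remove all such conditions for i.i.d.\ maps. Under a moment assumption of order $p>2$, the fluctuations at scale $\sqrt n$ converge in law, as processes and at a polynomial rate. The limit is driven by a finite dimensional Brownian motion and need not be Gaussian. The theorem holds for uniformly topical maps whose interactions decay fast enough, and in that class it fails for $p=2$.
\end{abstract}

\section{Introduction}
We study random sequences in $\R^k$ given by a recursion
\begin{equation}\label{rec}
x(n)=F_n\big(x(n-1)\big),\qquad F_n(x)_i=\max_j\,\min_l\big(A_{ijl}(n)+x_l\big),
\end{equation}
where the maps $F_n$ are i.i.d.\ and the finite sets over which $j$ and $l$ range may be random too. When each minimum has a single term, $F_n$ is a matrix in the max-plus algebra.

T.~Bousch and J.~Mairesse~\cite{BM} described the linear growth of all these systems. The next order is known when the system has the memory loss property (MLP) of J.~Mairesse~\cite{Mai}: it is then Gaussian (G.~Merlet~\cite{M05,M07}). The MLP is generic for primitive max-plus matrices~\cite{M04}, but the structure of a model often rules it out, as it does for queues in series.

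We prove that the fluctuations of every system~\eqref{rec} have a limit law, as soon as the coefficients have a moment of order $p>2$. Nothing is assumed about memory loss, irreducibility, convexity or nondegeneracy.

Four sections follow. Section~\ref{model} presents the class of maps. Section~\ref{fluct} reviews the earlier limit theorems, states ours and reduces it to three lemmas. Section~\ref{first} proves the two lemmas that rest on the linear growth, and Section~\ref{main} proves the main one.

\section{Modeling}\label{model}
\subsection{Some systems}
In a discrete event system, a maximum expresses that an event waits for all its causes, and a minimum that it waits for the first one. See F.~Baccelli et al.~\cite{BCOQ} for queues and event graphs, and J.~Gunawardena~\cite{Gun} and G.~J.~Olsder~\cite{Ols} for systems with both operations. Composed in the opposite order, the maps in~\eqref{rec} give the value of a zero-sum game in $n$ rounds, whose moves and payoffs are drawn at random and shown to both players in advance.

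\begin{example}\label{clocks}
Two clocks have errors $x_1$ and $x_2$, and the first must never be behind the second. During day $n$ the errors become $u_1=x_1+\alpha_n$ and $u_2=x_2+\beta_n$. If $u_1<u_2$, a coin decides which clock is reset. So $F_n(x)$ is $(\max(u_1,u_2),u_2)$ with probability $\theta$, and $(u_1,\min(u_1,u_2))$ otherwise. A large enough initial difference survives any given number of days, so this system never loses its memory.
\end{example}

\subsection{Uniformly topical maps}
We write $[1,k]=\{1,\dots,k\}$, $\1=(1,\dots,1)$, $|x|=\max_i|x_i|$ and $\osc x=\max x-\min x$. A map $f$ is \emph{topical} if it preserves the coordinatewise order and $f(x+t\1)=f(x)+t\1$ for real $t$. This implies
\begin{equation}\label{top}
\min(x-y)\le f(x)_i-f(y)_i\le\max(x-y),
\end{equation}
so $f$ is nonexpansive for $|\cdot|$ and for $\osc$. For topical maps $f_j,f'_j$ and $x_j=f_j(x_{j-1})$, induction gives
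\begin{equation}\label{tele}
|x_n-f'_n\circ\dots\circ f'_1(x_0)|\le\sum_{j=1}^n|f_j(x_{j-1})-f'_j(x_{j-1})|.
\end{equation}

We work in the class introduced in~\cite{BM}. A topical map $f$ of $\R^k$ is \emph{uniformly topical} if it extends continuously to a map of $[-\infty,+\infty]^k$. The extension commutes with the addition of constants, so it preserves $\{-\infty,+\infty\}^k$. We identify a point of this set with the set of its coordinates equal to $+\infty$.

\begin{definition}
Let $f$ be uniformly topical.
\begin{enumerate}[i)]
\item Its \emph{skeleton} $\hat f$ is the induced map on subsets of $[1,k]$. It acts on vectors by $\{i:\hat f(x)_i>t\}=\hat f(\{i:x_i>t\})$, so that $\hat f(x)_i$ is a maximum of minima of coordinates of $x$. We set $r(f)=\sup_{x\in\R^k}|f(x)-\hat f(x)|$, and only consider maps with $r(f)<\infty$.
\item For $a\subset b\subset[1,k]$, the \emph{restriction} $f^{a,b}:\R^{b\setminus a}\to\R^{\hat f(b)\setminus\hat f(a)}$ is obtained by setting the coordinates in $a$ to $+\infty$ and those outside $b$ to $-\infty$.
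\item To \emph{cut} $f$ along a chain $\emptyset=c_0\subset\dots\subset c_q=[1,k]$ is to replace it by the product map $f^{c_0,c_1}\times\dots\times f^{c_{q-1},c_q}$.
\item The \emph{gap} of $x$ at $c$ is $\min_{i\in c}x_i-\max_{i\notin c}x_i$. For $R>0$, $\omega_f(R)$ is the supremum of the change in $f(x)$ caused by a cut at one set $c$, over all $c$ and all $x$ whose gap at $c$ is at least $R$.
\end{enumerate}
\end{definition}

The following facts are immediate. Skeletons, restrictions and cuts are compatible with composition, the sets being transported by the skeletons, and $r(f\circ g)\le r(f)+r(g)$. A cut at a positive gap does not change $\hat f(x)$, so $\omega_f\le2r(f)$. By continuity, restriction increases neither $r$ nor $\omega$. Consequently
\begin{equation}\label{cut}
\text{a cut along a chain where $x$ has gaps $\ge R$ changes $f(x)$ by at most $k\,\omega_f(R)$.}
\end{equation}

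\begin{definition}
A random uniformly topical map $F$ satisfies $(H_p)$ if
$$\E\, r(F)^p<\infty\qquad\text{and}\qquad\E\,\omega_F(R)=O(R^{1-p}).$$
\end{definition}

For a map as in~\eqref{rec}, let $m$ be the largest absolute value of a coefficient. Then $r(F)\le m$, and $\omega_F(R)=0$ for $R\ge2m$. \emph{Thus $(H_p)$ holds whenever $\E\, m^p<\infty$.} This covers max-plus matrices with any random pattern of entries $-\infty$, provided no row is entirely $-\infty$.

It also holds for $F(x)_i=\log\sum_jM_{ij}\exp(x_j)$, where $M$ is a nonnegative matrix without zero row and $m=\max\{|\log M_{ij}|:M_{ij}>0\}$ is in $L^p$. Indeed $r(F)\le m+\log k$ and $\omega_F(R)\le k\exp(2m-R)$.

\section{Fluctuations}\label{fluct}
\subsection{Earlier results}
For $x_0\in\R^k$ we set
$$x(n)=F_n\circ\dots\circ F_1(x_0),\qquad y(n)=F_1\circ\dots\circ F_n(x_0).$$
For i.i.d.\ maps, these two vectors have the same law. Three kinds of results are known.

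The first concerns linear growth. For topical maps with $F_1(0)$ integrable, $\max x(n)/n$ converges to a constant $\gamma$ (J.-M.~Vincent~\cite{Vin}). For uniformly topical maps, under an integrability condition only, $y(n)/n$ converges almost surely to a vector $\chi$~\cite{BM}. This \emph{spectral vector} can be random, and then $x(n)/n$ does not converge almost surely. G.~Merlet~\cite{M08} determined when this happens for i.i.d.\ max-plus matrices.

The second kind consists of central limit theorems. A sequence has the MLP if, with positive probability, some composition $F_n\circ\dots\circ F_1$ is constant modulo $\R\1$. In the independent case, the result of~\cite{M07} reads as follows.

\begin{theorem}[Merlet]
If i.i.d.\ topical maps have the MLP and $F_1(0)\in L^2$, then $(x(n)-n\gamma\1)/\sqrt n$ converges in law to $\mathcal N\1$, where $\mathcal N$ is a centered real Gaussian variable.
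\end{theorem}

Rates are given in~\cite{M05}. The same conclusion was reached by J.~Resing et al.~\cite{Res} under a uniform recurrence hypothesis, by G.~Merlet~\cite{M10} for countably many max-plus matrices with a product whose image is bounded modulo $\R\1$, and by H.~Hennion~\cite{Hen} for nonnegative matrices with a positive product. In all these theorems the coordinates stay together at scale $\sqrt n$.

The third kind concerns particular models whose coordinates separate. Queues in series lead to Brownian last passage times (P.~Glynn and W.~Whitt~\cite{GW}), and certain exclusion processes lead to Brownian particles with asymmetric collisions (I.~Karatzas, S.~Pal and M.~Shkolnikov~\cite{KPS}). Those proofs use an explicit description of what happens when two coordinates meet.

\subsection{Statements of the results}
We give $C([0,1],\R^k)$ the uniform norm. The Wasserstein distance $d_W$ between two laws is the infimum of the mean distance over their couplings.

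\begin{theorem}\label{thm}
Let $(F_n)$ be i.i.d.\ uniformly topical maps satisfying $(H_p)$ for some $p>2$, and let $\chi=\lim y(n)/n$. Let $Y_n\in C([0,1],\R^k)$ be the linear interpolation of
$$\frac jn\longmapsto\frac{y(j)-j\chi}{\sqrt n}.$$
Then $(\chi,Y_n)$ converges in law to a pair $(\chi,Y)$ whose law does not depend on $x_0$, and for some $\delta>0$
$$d_W\big((\chi,Y_n),(\chi,Y)\big)=O(n^{-\delta}).$$
The limit is a measurable function of a finite dimensional Brownian motion and of an independent random variable with finitely many values.
\end{theorem}

Since $x(n)$ and $y(n)$ have the same law and $\max\chi=\gamma$, we obtain at once:

\begin{corollary}
Under the same hypotheses:
\begin{enumerate}[i)]
\item $(\max x(n)-n\gamma)/\sqrt n$ converges in law, to $\max\{Y_i(1):\chi_i=\gamma\}$;
\item if $\chi$ is deterministic, $(x(n)-n\chi)/\sqrt n$ converges in law to $Y(1)$;
\item $\E\, x(n)=n\,\E\chi+\sqrt n\,\E Y(1)+O(n^{1/2-\delta})$.
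\end{enumerate}
\end{corollary}

\begin{example}[Example~\ref{clocks}, continued]
Let the $\alpha_n,\beta_n$ be i.i.d., centered, of variance one and in $L^p$, and let $x_0=0$. The difference $x_1(n)-x_2(n)$ is a reflected random walk, and the first $n$ corrections add up to $\max_{j\le n}\sum_{i\le j}(\beta_i-\alpha_i)$. The $n$th correction tends to $0$ in $L^2$, so the first clock receives a fraction $\theta$ of this sum, up to $o(\sqrt n)$. With independent Brownian motions $W_1,W_2$, the law of $Y(1)$ is therefore that of
$$\big(W_1(1)+\theta\Lambda,\ W_2(1)-(1-\theta)\Lambda\big),\qquad\Lambda=\max_{t\le1}\big(W_2(t)-W_1(t)\big).$$
It is not Gaussian. It depends on $\theta$, although the clocks are reset on a vanishing fraction of the days.
\end{example}

\begin{example}[The theorem fails for $p=2$]\label{sharp}
Let $\varphi(s)=(2+\sin\log s)/s$ for $s\ge2$, and $\varphi(s)=\varphi(2)$ for $s\le2$. This function is nonincreasing and $1$-Lipschitz. The deterministic map $F(x)=(x_1+\varphi(x_1-x_2),x_2)$ is uniformly topical and satisfies $(H_2)$. Starting from $0$, the first coordinate $s_n$ satisfies $s_{n+1}^2-s_n^2=4+2\sin\log s_n+o(1)$, so $\chi=0$. If $s_n/\sqrt n$ had a limit $c$, then $c>0$ and
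$$c^2=4+2\int_0^1\sin\log(c\sqrt{nt})\,dt+o(1).$$
This is impossible, because the integral oscillates with $n$.
\end{example}

\begin{remark}
We do not know whether a second moment suffices for the maps in~\eqref{rec}. The proof gives neither a useful value of $\delta$ nor a closed formula for $Y$.
\end{remark}

\subsection{Outline of the proof}
\noindent\textbf{Notation.} Decreasing $p$ if necessary, we assume $2<p\le3$, and we set $\kappa=\frac12-\frac1p$. The letters $C$ and $\delta$ denote positive constants that may change from line to line, and $\|\cdot\|_p$ is the $L^p$ norm. For a sequence of maps $(G_n)$, we write $G_{l,m}=G_m\circ\dots\circ G_{l+1}$.

\begin{definition}
An i.i.d.\ sequence $G=(G_n)$ satisfying $(H_p)$ is \emph{regular} if its skeleton is a deterministic map $e$ with $e\circ e=e$. A \emph{face} is a pair $I=(a,b)$ of sets fixed by $e$, with $a\subsetneq b$. It is \emph{proper} unless it is the full face $(\emptyset,[1,k])$.

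The \emph{level sets} of a vector $x$ are the sets $\{i:x_i>t\}$. If $e(x)=x$, consecutive level sets form faces, called the \emph{blocks} of $x$.
\end{definition}

The restrictions $G^I=(G_n^{a,b})$ form a regular sequence on $\R^{b\setminus a}$, whose faces are the faces of $G$ lying between $a$ and $b$. Theorem~\ref{thm} follows from three lemmas.

\begin{lemma}\label{drift}
If $G$ is regular, $G_{0,n}(0)/n$ converges in $L^1$ to a deterministic vector $\chi(G)$ fixed by $e$. For each block $I$ of $\chi(G)$, the vector $\chi(G^I)$ is the restriction of $\chi(G)$ to that block.
\end{lemma}

We call $G$ \emph{neutral} if it is regular and $\chi(G)=0$. A face $I$ is neutral if $G^I$ is.

\begin{lemma}\label{maxi}
If $G$ is neutral, then $\big\|\max_{0\le l\le m\le n}|G_{l,m}(0)|\big\|_p\le C\sqrt n$.
\end{lemma}

By symmetry, the same bound holds for the compositions in the opposite order.

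\begin{lemma}[Main lemma]\label{mainlem}
Theorem~\ref{thm} holds for neutral sequences, and $Y$ is then a function of a Brownian motion alone.
\end{lemma}

The main lemma is proved by coupling the system with itself at another scale. While the state has a large gap, the system splits into smaller ones and induction applies. Nonexpansiveness then determines the motion modulo $\R\1$. What remains is the push in the direction $\1$ received when all coordinates are close. It survives in the limit, as the parameter $\theta$ of Example~\ref{clocks} shows, and it could oscillate with the scale, as in Example~\ref{sharp}. We do not compute this push. We show that its mean satisfies a renewal relation between scales, which forces it to converge.

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Regeneration.} The skeletons that have positive probability generate a finite semigroup $\cS$ of maps on subsets. Take an element of $\cS$ whose image has least cardinality, and an idempotent power $e$ of it. Each element of $e\cS e$ permutes the image of $e$ and is determined by this permutation. So $e\cS e$ is a group with unit $e$.

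Let $w$ be a word in the generators with product $e$. Divide time into segments twice as long as $w$, and mark the middle of those on which the skeletons read $ww$. The two halves of a marked segment are independent. Hence the pieces between consecutive marks are i.i.d., and independent of the piece before the first mark $T_0$. Their skeletons lie in $e\cS e$. Let $T_1<T_2<\cdots$ be the marks at which the product of these skeletons returns to $e$, and set
$$P=F_1\circ\dots\circ F_{T_0},\qquad G_j=F_{T_{j-1}+1}\circ\dots\circ F_{T_j},\qquad L_j=T_j-T_{j-1}.$$
The pairs $(G_j,L_j)$ are i.i.d.\ and independent of $P$, and $\hat G_j=e$. The variables $T_0$ and $L_j$ have exponential tails, as do return times of a random walk on a finite group.

Let $r^*_j$ be the sum of the $r(F_i)$ over the factors of $G_j$, or of $P$ if $j=0$. Along these factors a gap decreases by at most $2r_j^*$. Thus~\eqref{tele} gives
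$$\omega_{G_j}(R)\le\sum_{T_{j-1}<i\le T_j}\omega_{F_i}(R/2)+2r_j^*\,1_{\{r_j^*>R/4\}}.$$
The $T_j$ depend only on the skeletons, which take finitely many values. Conditioning on the skeletons, we see that $r_j^*\in L^p$ and that $G$ satisfies $(H_p)$. So $G$ is regular.

\emph{Separation of speeds.} Set $\lambda=\E L_1\ge1$ and $\chi_*=\chi(G)/\lambda$. Let $\tilde G_j$ be the map $G_j$ cut along the level sets of $\chi_*$, minus $L_j\chi_*$. This sequence is regular, and it is neutral by Lemma~\ref{drift}. Put $\tilde y(l,m)=\tilde G_{l+1}\circ\dots\circ\tilde G_m(0)$ and $\tilde y(m)=\tilde y(0,m)$. Let $g$ be the smallest positive difference of two coordinates of $\chi_*$, or $1$ if there is none.

Cover $[0,n]$ by consecutive intervals of length $h=\lceil n^{2/(p+2)}\rceil$. Let $D_i$ be the maximum of $|\tilde y(l,m)|$ for $l\le m$ in the $i$th one, and let $\Theta=h+\sum_i(D_i-gh/4)^+$. Lemma~\ref{maxi} gives $\E\Theta\le h+Cnh^{-p/2}\le Ch$. Since $|\tilde y(l,m)|$ is subadditive,
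\begin{equation}\label{theta}
|\tilde y(l,m)|\le g(m-l)/4+C\Theta\qquad(0\le l\le m\le n).
\end{equation}
Apply the cut versions of $G_m,\dots,G_1$ successively to $s\chi_*$. The trajectory consists of the points $\tilde y(l,m)+(s+T_m-T_l)\chi_*$. By~\eqref{theta}, its gaps at the cuts are at least $h$ if $s$ is a large enough constant multiple of $\Theta$. Then~\eqref{tele} and~\eqref{cut} yield
$$\E\max_{m\le n}\big|G_1\circ\dots\circ G_m(0)-(T_m-T_0)\chi_*-\tilde y(m)\big|\le C\,\E\Theta+Cnh^{1-p}\le Ch.$$

\emph{Return to the original time.} Let $m(j)$ be the largest $m$ with $T_m\le j$, or $0$ if $j<T_0$. The maxima of $r_m^*$ and $L_m$ over $m\le n+1$ have mean $O(n^{1/p})$. Hence
$$\E\max_{j\le n}\big|y(j)-\hat P\big(j\chi_*+\tilde y(m(j))\big)\big|=O(n^{1/2-\delta}).$$
By Doob's inequality, $\max_{j\le n}|m(j)-j/\lambda|$ is $O(\sqrt n)$ in $L^2$. Moreover $|\tilde y(m)-\tilde y(l)|\le|\tilde y(l,m)|$. Apply Lemma~\ref{maxi} on intervals of length $\lceil\sqrt n\rceil$, and then the Cauchy--Schwarz inequality. This shows that replacing $m(j)$ by $\lfloor j/\lambda\rfloor$ costs $O(n^{1/4+1/(2p)})$.

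When $gs>2|z|$, the order of the coordinates of $s\chi_*+z$ does not depend on $s$. So $\hat P(s\chi_*+z)-s\hat P(\chi_*)$ is then a function $\Psi(z)$ of $z$ alone, and $\Psi$ is nonexpansive and positively homogeneous. For other $s\ge0$ the two differ by at most $2|z|$. For $s=j$ and $z=\tilde y(\lfloor j/\lambda\rfloor)$, the inequality $gj\le2|z|$ and~\eqref{theta} imply $|z|\le C\Theta$. Altogether,
$$\E\max_{j\le n}\big|y(j)-j\hat P(\chi_*)-\Psi\big(\tilde y(\lfloor j/\lambda\rfloor)\big)\big|=O(n^{1/2-\delta}).$$
With Lemma~\ref{maxi} and the Borel--Cantelli lemma along powers of two, this gives $y(n)/n\to\chi=\hat P(\chi_*)$ almost surely. The pair $(\chi,\Psi)$ is a function of $\hat P$, which is independent of $\tilde G$. The theorem follows with $Y(t)=\Psi(\tilde Y(t/\lambda))$, where $\tilde Y$ is the limit given by Lemma~\ref{mainlem} for $\tilde G$.
\end{proof}

\section{Linear growth of a regular sequence}\label{first}
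In this section $G$ is regular, $r_j=r(G_j)$ and $K=\{x\in\R^k:e(x)=x\}$. Membership of $K$ depends only on the level sets. For $l<m$ and every $x$,
\begin{equation}\label{crude}
|G_{l,m}(x)-e(x)|\le r_{l+1}+\dots+r_m,\qquad|G_{l,m}(x)-e(G_{l,m}(x))|\le2r_m.
\end{equation}
Replacing $G_j$ by an independent copy $G_j'$ moves $G_{0,n}(x)$ by at most $r(G_j)+r(G'_j)$. Burkholder's inequality for the Doob martingale therefore gives
\begin{equation}\label{conc}
\sup_x\|G_{0,n}(x)-\E G_{0,n}(x)\|_p\le C\sqrt n.
\end{equation}

\subsection{General theory}
The existence of $\chi(G)$ is due to Bousch and Mairesse~\cite{BM}. We also need the limit from distant initial conditions, and we prove both together.

\begin{proposition}\label{fluid}
There is a semigroup $(\Phi_t)_{t\ge0}$ of topical maps of $K$ such that $G_{0,\lfloor nt\rfloor}(nx)/n\to\Phi_t(x)$ in $L^1$, and $\Phi_t(0)=t\chi(G)$ for some vector $\chi(G)$.

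Let $v(x)$ be the vector equal to $\chi(G^I)$ on each block $I$ of $x$. The orbits of $\Phi$ are exactly the continuous paths $z$ in $K$ such that, for every $t$,
\begin{equation}\label{ode}
z(t+s)=z(t)+s\,v(z(t))\quad\text{for all small enough }s\ge0.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $k$. By~\eqref{crude} and Ascoli's theorem, the functions $(t,x)\mapsto\E G_{0,\lfloor nt\rfloor}(nx)/n$ on $\R_+\times K$ have locally uniform limit points along every subsequence. By~\eqref{crude} and~\eqref{conc}, each limit point $\Phi$ is a semigroup of topical maps of $K$, with $|\Phi_t(x)-x|\le t\,\E r_1$. It remains to identify $\Phi$.

Let $x\in K$ be nonconstant. Its blocks are proper, so $v(x)$ is already defined. Cut the maps along the level sets of $x$ and start from $nx$. If $t$ is small, then with probability tending to one the gaps remain of order $n$ up to time $nt$. By~\eqref{tele}, \eqref{cut} and the induction hypothesis, $\Phi_t(x)=x+tv(x)$.

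Thus the orbits of $\Phi$ satisfy~\eqref{ode} at nonconstant points. Conversely, a continuous path of nonconstant vectors satisfying~\eqref{ode} is an orbit of every limit point. Indeed, an interval on which it agrees with an orbit can be closed, and then extended to the right.

The sequence $\E\max G_{0,n}(0)$ is subadditive, and $\E\min G_{0,n}(0)$ is superadditive. With~\eqref{conc}, this gives $\max\Phi_t(0)=\gamma^+t$ and $\min\Phi_t(0)=\gamma^-t$, where $\gamma^\pm$ do not depend on $\Phi$. If they are equal, set $\chi(G)=\gamma^+\1$.

Otherwise $z(t)=\Phi_t(0)$ is nonconstant and satisfies~\eqref{ode} for $t>0$. So does $\mu z(t/\mu)$ for each $\mu>0$. For every limit point $\Phi'$ and $0<s<t$, we deduce
$$|\Phi'_t(0)-\mu z(t/\mu)|\le|\Phi'_s(0)-\mu z(s/\mu)|\le2s\,\E r_1.$$
Letting $s\to0$ with $\mu=t$ gives $\Phi'_t(0)=tz(1)$, and we set $\chi(G)=z(1)$.

Now~\eqref{ode} holds at constant vectors as well. It characterizes the orbits as before, so the limit point is unique. Convergence in $L^1$ follows from~\eqref{conc}.
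\end{proof}

Since $t\mapsto t\chi(G)$ is an orbit, $v(\chi(G))=\chi(G)$. This proves Lemma~\ref{drift}.

\subsection{Neutral sequences}
From now on $G$ is neutral. Let $\cE$ be the set of points fixed by the semigroup $\Phi$. It consists of the vectors of $K$ all of whose blocks are neutral. It is a closed cone, stable under the addition of constants. We write $\cE^I$ for the same set attached to a neutral face $I$.

If $x\in\cE$ is split at some of its level sets, each part is a fixed point for its face $I$. So $I$ is neutral and the part lies in $\cE^I$.

The next lemma says that the system stays near $\cE$. Deducing such a statement from a fluid limit is a method of queueing theory (J.~Dai and S.~Meyn~\cite{DM}, M.~Bramson~\cite{Bra}). The first estimate in the proof is the homogeneity argument of Ph.~B\'enilan and M.~Crandall~\cite{BC}.

\begin{lemma}\label{collapse}
The limit $\Pi(x)=\lim_{t\to\infty}\Phi_t(e(x))$ exists. It defines a topical, positively homogeneous retraction of $\R^k$ onto $\cE$, and
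$$\sup_{x\in\cE}\|\Pi(G_{0,n}(x))-G_{0,n}(x)\|_p\le Cn^{1/p}.$$
\end{lemma}

\begin{proof}
For $x\in K$, let $\tau(x)$ be the time at which the orbit of $x$ enters $\cE$. We have $|\Phi_t(x)|\le|x|$, and $\Phi_{\mu t}(x)=\mu\Phi_t(x/\mu)$ by~\eqref{ode}. Hence $|\Phi_{\mu t}(x)-\Phi_t(x)|\le2(\mu-1)|x|$ for $\mu>1$. Letting $\mu\to1$ gives $t\,|v(\Phi_t(x))|\le2|x|$. As $v$ takes finitely many values, $\tau(x)\le C|x|$. The assertions on $\Pi$ follow.

Let $z\in\cE$ and $d=|x-z|>0$. Define $z'$ by shrinking to $3d$ every gap of $z$ that exceeds $3d$, with $\min z'=0$. If $|y-z|\le d$, then $y$ and $y-z+z'$ have the same level sets. The orbit of $x$ stays within $d$ of $z$, so its translate by $z'-z$ is an orbit. Thus $\tau(x)=\tau(x-z+z')\le Cd$. Applying this at time $\tau(x')$ gives $\tau(x)\le\tau(x')+C|x-x'|$, so $\tau$ is Lipschitz. We extend $\tau$ and $\Phi_t$ to $\R^k$ by composing them with $e$.

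We claim that
\begin{equation}\label{unif}
\sup_{x\in\R^k}\E|G_{0,n}(x)-\Phi_n(x)|=o(n).
\end{equation}
Replacing $x$ by $e(x)$ costs at most $2r_1$, so let $x\in K$. Cut at all the gaps of $x$ larger than $(2\E r_1+2)n$. By~\eqref{ode}, $\Phi_n$ acts separately on the parts. By~\eqref{tele}, \eqref{cut}, \eqref{crude} and the law of large numbers, so does $G_{0,n}$, up to an error of mean $o(n)$ uniformly in $x$. Each part has oscillation $O(n)$, and the convergence in Proposition~\ref{fluid} is uniform on compact sets. This proves~\eqref{unif}.

Fix a large integer $\ell$, and let $\tau_j=\tau(G_{0,j\ell}(x))$ with $x\in\cE$. By~\eqref{unif}, $\tau_{j+1}\le(\tau_j-\ell)^++\eta_j$, where $\eta_j\ge0$ has conditional mean at most $\ell/2$ and bounded conditional $p$th moment. When $\tau_j\ge\ell$, Taylor's formula bounds the conditional mean of $\tau_{j+1}^p$ by
$$\tau_j^p-\tfrac12p\,\ell\,\tau_j^{p-1}+C(\tau_j^{p-2}+1)\le\tau_j^p+C.$$
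When $\tau_j<\ell$, this mean is bounded. So $\E\tau_j^p\le Cj$. We conclude with~\eqref{crude} and the inequality $|\Pi(y)-y|\le|e(y)-y|+\tau(y)\E r_1$.
\end{proof}

We now prove Lemma~\ref{maxi} in a stronger form.

\begin{lemma}\label{disp}
Let $D_n=\sup_{x\in\cE}\max_{0\le l\le m\le n}|G_{l,m}(x)-x|$. Then $\|D_n\|_p\le C\sqrt n$.
\end{lemma}

We shall use a classical fact: for $0<\beta<1$,
\begin{equation}\label{add}
a_{m+n}-a_m-a_n=O((m+n)^\beta)\quad\Longrightarrow\quad a_n=\alpha n+O(n^\beta)\text{ for some }\alpha.
\end{equation}
Indeed $\lim_j2^{-j}a_{2^jn}$ exists, is additive in $n$, and is within $O(n^\beta)$ of $a_n$.

\begin{proof}
Suppose first that $\cE=\R\1$. Lemma~\ref{collapse} gives $\E\osc G_{0,n}(0)\le Cn^{1/p}$. By~\eqref{top}, the implication~\eqref{add} applies with $\beta=1/p$ to each coordinate of $\E G_{0,n}(0)$, and $\alpha=0$ by neutrality. With~\eqref{conc}, we get $\|G_{0,n}(0)\|_p\le C\sqrt n$. Every interval is a union of dyadic intervals, at most two of each length. By subadditivity,
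$$\|D_n\|_p\le C\sum_{2^j\le n}(n/2^j)^{1/p}2^{j/2}\le C\sqrt n.$$

Otherwise we use induction on $k$. Let $D_n^I$ be the variable attached to a face $I$, and
$$D=\sqrt n+\sum_{I\text{ proper, neutral}}D^I_n+\sum_{j\le n}\omega_{G_j}(\sqrt n).$$
The last sum has mean $O(n^{(3-p)/2})$, and its terms are independent and bounded by $2r_j$. So $\|D\|_p\le C\sqrt n$.

Let $x\in\cE$ have a nontrivial level set $c$, and let $x'$ be obtained by adding $3D$ to the coordinates in $c$. Under the maps cut at $c$, the trajectory of $x'$ stays within $D$ of $x'$, so its gap at $c$ stays at least $\sqrt n$. By~\eqref{tele}, $|G_{l,m}(x')-x'|\le2D$, and therefore $|G_{l,m}(x)-x|\le8D$. Constant vectors are limits of such points $x$, so $D_n\le8D$.
\end{proof}

\section{Proof of the main lemma}\label{main}
\subsection{Thin faces}
A neutral face $I$ is \emph{thin} if $\E\osc G^I_{0,n}(0)=O(n^\beta)$ for some $\beta<1/2$. Let $S_{l,m}$ be the vector that lists the first coordinate of $G^I_{l,m}(0)$ for every thin face $I$. It will provide the Brownian motion.

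\begin{lemma}\label{clt}
There is a covariance matrix $\Sigma$ such that $d_W\big(S_{0,n}/\sqrt n,\mathcal N(0,\Sigma)\big)=O(n^{-\delta})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{disp} and interpolation between $L^1$ and $L^p$, the oscillations of thin faces are $O(n^\beta)$ in $L^2$, for some $0<\beta<1/2$. So~\eqref{top} gives
\begin{equation}\label{Sadd}
\|S_{0,m+n}-S_{0,m}-S_{m,m+n}\|_2\le Cm^\beta.
\end{equation}
By~\eqref{add}, $S_{0,n}$ has mean $O(n^\beta)$ and covariance $n\Sigma+O(n^{1/2+\beta})$, for some $\Sigma$.

Let $\ell=\lfloor n/N\rfloor\ge N$. By~\eqref{Sadd}, $S_{0,n}/\sqrt n$ is within $C\sqrt N\ell^{\beta-1/2}$ in mean of the normalized sum of $N$ independent copies of $(S_{0,\ell}-\E S_{0,\ell})/\sqrt\ell$. These are bounded in $L^p$. Smooth a Lipschitz test function at scale $s$ and apply Lindeberg's replacement method. The distance from the sum to the Gaussian law with the same covariance is then at most $C(s+N^{1-p/2}s^{1-p})$, which is $CN^{-\kappa}$ for $s=N^{-\kappa}$. That Gaussian law is within $C\ell^{(\beta-1/2)/2}$ of $\mathcal N(0,\Sigma)$. It remains to take for $N$ a small power of $n$.
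\end{proof}

\subsection{Couplings between two scales}
To a string $(G_1,\dots,G_\ell)$ we attach the rescaled map $f(x)=G_{0,\ell}(\sqrt\ell\,x)/\sqrt\ell$, and likewise $f^I$ for each face $I$.

\begin{definition}
An \emph{$(\ell,\ell')$-coupling} is a coupling of two strings of lengths $\ell$ and $\ell'$, each i.i.d.\ with the law of $G_1$. Primes refer to the second string. The \emph{defects} of the coupling are
$$\eps_0=\E\Big|\frac{S_{0,\ell}}{\sqrt\ell}-\frac{S'_{0,\ell'}}{\sqrt{\ell'}}\Big|\qquad\text{and}\qquad\eps_I=\sup_{x\in\cE^I}\E|f^I(x)-f'^I(x)|\quad(I\text{ neutral}).$$
Its \emph{$j$th power} is the $(j\ell,j\ell')$-coupling obtained by concatenating $j$ independent copies.
\end{definition}

For independent copies $f_j$ of $f$, we set $g_j=\Pi\circ f_j$. These topical maps preserve $\cE$. By Lemma~\ref{collapse} and~\eqref{tele},
\begin{equation}\label{fg}
\big\|\max_{j\le n}|g_{0,j}(x)-f_{0,j}(x)|\big\|_p\le Cn\ell^{-\kappa}\qquad(x\in\cE).
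\end{equation}

\begin{lemma}\label{tools}
The following hold uniformly in $\ell$ and in $x\in\cE$.
\begin{enumerate}[i)]
\item Cutting the maps at level sets where $x$ has gaps at least $R$ changes $f(x)$ by at most $CR^{1-p}$ in mean.
\item Placing $u\ell\le\ell$ further independent maps at the start of the string changes the rescaled map at $x$ by at most $C\sqrt u$ in mean.
\item If a defect of a coupling is $\eps$, the same defect of its $j$th power is at most $\sqrt j\,(\eps+C\min(\ell,\ell')^{-\delta})$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $D$ be the sum of the $D^I_\ell/\sqrt\ell$ over all neutral faces, so that $\|D\|_p\le C$. Both versions of $f(x)$ are within $D$ of $x$. If $D\le R/4$, the unscaled cut trajectory keeps gaps at least $R\sqrt\ell/2$. The mean change is thus at most
$$2\,\E[D;D>R/4]+k\sqrt\ell\;\E\,\omega_{G_1}(R\sqrt\ell/2)\le CR^{1-p}.$$

ii) Cut at all gaps larger than $R=u^{-1/2}$. By i), this costs $C\sqrt u$. Treating each part separately and subtracting a constant, we may assume $|x|\le kR$. By Lemma~\ref{disp}, the new value is within $C\sqrt u$ in mean of $f(\mu x)/\mu$, where $\mu=\sqrt{1+u}$. The latter is within $Cu(|x|+|f(0)|)$ of $f(x)$.

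iii) For $\eps_0$, use~\eqref{Sadd}. For the full face, \eqref{tele} gives $\E|g_{0,j}(x)-g'_{0,j}(x)|\le j\eps$, and we use~\eqref{fg}. The other faces are treated alike.
\end{proof}

Call a coupling \emph{$N$-good} if $\eps_0\le1/N$ and $\eps_I\le1/N$ for every proper neutral face $I$. The inductive step is the following statement, proved in Section~\ref{step}.

\begin{proposition}\label{key}
Assume that, for some $A_0$, $N$-good $(\ell,\ell')$-couplings exist for all $N\ge2$ and $\ell,\ell'\ge N^{A_0}$. Then there are $A,C,\delta>0$ with the following property. If $N\ge2$ and $\ell,\ell'\ge N^A$, the $N$th power of every $N$-good $(\ell,\ell')$-coupling has defect at most $CN^{-\delta}$ at the full face.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{mainlem}]
\emph{Induction over the faces.} List the neutral faces $I_1,\dots,I_s$ by nondecreasing dimension. We prove the following for $0\le i\le s$.
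\begin{itemize}
\item[$(P_i)$] There are integers $A,m$ such that, for $N\ge2$ and $\ell,\ell'\ge N^{A}$, the $N^{m}$th power of every $(\ell,\ell')$-coupling with $\eps_0\le N^{-A}$ has $\eps_0,\eps_{I_1},\dots,\eps_{I_i}\le1/N$.
\item[$(Q_i)$] There is $A$ such that, for $N\ge2$ and $\ell,\ell'\ge N^A$, some $(\ell,\ell')$-coupling has $\eps_0,\eps_{I_1},\dots,\eps_{I_i}\le1/N$.
\end{itemize}
Statement $(P_0)$ is trivial. Assume $(P_i)$, and put $M=(2N)^m$. Lemma~\ref{clt} provides an $(\lfloor\ell/M\rfloor,\lfloor\ell'/M\rfloor)$-coupling to which $(P_i)$ applies with $2N$ in place of $N$, as soon as $\ell,\ell'$ exceed a large power of $N$. Take its $M$th power and add the missing maps with Lemma~\ref{tools}~ii). This proves $(Q_i)$.

By $(Q_i)$, Proposition~\ref{key} applies to $G^{I_{i+1}}$. Use $(P_i)$ with $N^b$ in place of $N$, and then take a further $N^b$th power. By the proposition and Lemma~\ref{tools}~iii), the defects $\eps_0,\eps_{I_1},\dots,\eps_{I_{i+1}}$ are at most $CN^{-b\delta}$. For a large integer $b$, this gives $(P_{i+1})$.

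\emph{Convergence of the paths.} We may take $x_0=0$. Consider an $(\ell,\ell')$-coupling with all defects at most $N^{-2}$, where $\ell,\ell'$ exceed a large power of $N$. Use $N$ independent copies, each read backwards, as the beginnings of two sequences. Then $y(j\ell)/\sqrt\ell=f_1\circ\dots\circ f_j(0)$. By Lemma~\ref{tools}~iii), this is within $C/N$ in mean of $y'(j\ell')/\sqrt{\ell'}$, for each $j\le N$. The maximum of these differences therefore has bounded mean.

If $N\ell\le n\le(N+1)\ell$, Lemma~\ref{maxi} shows that $Y_n$ is within $CN^{-\kappa}$ in mean of the step function $t\mapsto y(\ell\lfloor Nt\rfloor)/\sqrt{N\ell}$. If also $N\ell'\le n'\le(N+1)\ell'$, we get
\begin{equation}\label{paths}
\E\sup_t|Y_n(t)-Y'_{n'}(t)|\le CN^{-\kappa}.
\end{equation}
Given $n'\ge n$, take for $N$ a small power of $n$, put $\ell=\lfloor n/N\rfloor$ and $\ell'=\lfloor n'/N\rfloor$, and use $(Q_s)$. This gives $d_W(Y_n,Y_{n'})\le Cn^{-\delta}$. Since $d_W$ is complete, $Y_n$ converges at this rate to a limit $Y$.

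\emph{The limit is a Brownian functional.} Estimate~\eqref{paths} holds under one coupling for the paths $Y_n^I$ of all neutral faces, so these converge jointly. Let $W$ list the first coordinates of the limits for the thin faces. By~\eqref{Sadd} and Lemma~\ref{clt}, $W$ is a Brownian motion with covariance $\Sigma$.

Fix $N$, and let $A,m$ be given by $(P_s)$. Choose a grid of mesh $N^{-2A}$ whose cell boundaries are null for $\mathcal N(0,\Sigma)$. Couple two strings of the same length $\ell$ by making them conditionally i.i.d.\ given the cell containing $S_{0,\ell}/\sqrt\ell$. Then $\eps_0\le N^{-2A}$. Put $M=N^{2m+1}$ and $n=M\ell$, with $\ell$ large. By $(P_s)$ for $N^2$ and~\eqref{paths}, two copies of $Y_n$ that are conditionally independent given the $M$ cells are at mean distance at most $CN^{-\kappa}$.

As $\ell\to\infty$, these cells converge in law, jointly with $Y_n$, to the cells containing the vectors $\sqrt M\,(W(j/M)-W((j-1)/M))$. They are discrete variables, so the conditional laws converge too. By Fatou's lemma, $Y$ is within $CN^{-\kappa}$ in mean of a function of $W$. Since $N$ is arbitrary, $Y$ is a function of $W$.
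\end{proof}

\subsection{A renewal relation between scales}
The following lemma on real functions is what excludes oscillations with the scale.

\begin{lemma}\label{real}
Let $B$ be bounded and continuous on $[1,\infty)$. Assume that, for all $s\ge2$ and $u\in[\frac12,1]$, there is $\rho(s,u)\in[\frac14,2]$ such that
\begin{equation}\label{ren}
\big|B(ut)-B(ut')-\rho(s,u)\big(B(t)-B(t')\big)\big|\le Cs^{-\delta}\qquad\text{for all }t,t'\ge s.
\end{equation}
Then $B(t)=B_\infty+O(t^{-\delta'})$ for some constant $B_\infty$ and some $\delta'>0$.
\end{lemma}

\begin{proof}
Set $\beta_j=B(2^{j+1})-B(2^j)$, $\theta=2^{-\delta}$ and $\rho_j=\rho(2^j,\frac12)$. Then
$$\beta_j=\rho_j\beta_{j+1}+O(\theta^j),\qquad\beta_{j+1}=\rho_j\beta_{j+2}+O(\theta^j).$$
Write $q_j=\beta_j/\beta_{j+1}$. For large $j$, it follows that
\begin{equation}\label{ratio}
|\beta_{j+1}|>\theta^{j/2}\quad\Longrightarrow\quad q_j\text{ and }q_{j+1}\text{ are defined and equal to }\rho_j+O(\theta^{j/2}).
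\end{equation}

We first show that $\beta_j$ decays exponentially. We may assume that $|\beta_{j+1}|>\theta^{j/4}$ for infinitely many $j$, and we claim that $|\beta_{j+1}|>\theta^{j/2}$ for all large $j$. This is clear if $|\beta_{j+1}|>\theta^{j/4}$ for all large $j$. If not, there are arbitrarily large $i$ with $|\beta_i|\le\theta^{(i-1)/4}$ and $|\beta_{i+1}|>\theta^{i/4}$, so that $|q_i|<\theta^{-1/4}$. If the claimed inequality holds from such an $i$ up to $j$, then~\eqref{ratio} gives
$$|q_{j+1}|\le\theta^{-1/4}+C\theta^{i/2}\le\theta^{-1/2},$$
so it holds for $j+1$. This proves the claim.

By~\eqref{ratio}, $q_j$ converges exponentially fast to some $q\ge\frac14$. Hence $q^j\beta_j$ has a finite nonzero limit. The partial sums of $(\beta_j)$ are bounded, so $q>1$, and $\beta_j$ decays exponentially.

By~\eqref{ren}, $B(u2^{j+1})-B(u2^j)$ also decays exponentially, uniformly in $u$. So $B_\infty(t)=\lim_jB(2^jt)$ exists and is continuous, $B_\infty(2t)=B_\infty(t)$, and $B(t)-B_\infty(t)=O(t^{-\delta'})$.

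Let $t_0$ maximize $B_\infty$. Apply~\eqref{ren} to $2^jt_0$ and $2^jt'$, and let first $j$ and then $s$ tend to infinity. Since $\rho>0$, we get $B_\infty(ut_0)\ge B_\infty(ut')$ for all $t'$. Thus $ut_0$ is a maximizer for every $u\in[\frac12,1]$, and $B_\infty$ is constant.
\end{proof}

\subsection{The inductive step}\label{step}
\begin{proof}[Proof of Proposition~\ref{key}]
Take an integer $A\ge\max(A_0,1/\kappa)$, which we shall increase finitely many times. Let $\ell,\ell'\ge N^A$, let $(f_j,f'_j)_{j\ge1}$ come from independent copies of an $N$-good coupling, and let $g_j=\Pi\circ f_j$ and $g'_j=\Pi\circ f'_j$. For $x\in\cE$, set
$$x_j=g_{0,j}(x),\qquad x'_j=g'_{0,j}(x),\qquad V_{m,n}(x)=g_{m,n}(x)_1-g'_{m,n}(x)_1.$$
All estimates below are uniform in $x\in\cE$ and in the coupling. By Lemma~\ref{disp}, the variables $\Delta_j=\sup_{y\in\cE}(|g_j(y)-y|+|g'_j(y)-y|)$ are bounded in $L^p$. By that lemma and~\eqref{fg},
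\begin{equation}\label{move}
\big\|\max_{j\le n}(|x_j-x|+|x'_j-x|)\big\|_p\le C\sqrt n\qquad(n\le N).
\end{equation}

\medskip\noindent\emph{Step 1: the difference modulo constants.}
Let $R=N^{1/p}$. Call $y\in\cE$ \emph{far} if $\osc y>R$, and \emph{near} otherwise. A far point has a gap at least $R/k$. By Lemma~\ref{tools}~i) and goodness, it satisfies
$$\E|g_j(y)-g'_j(y)|\le 2/N+CR^{1-p}\le CR/N.$$
Let $\eta_j$ be the sum of $|g_j(y)-g'_j(y)|$ over those $y\in\{x_{j-1},x'_{j-1}\}$ that are far, and set
$$Q_n=R+\max_{j\le n}\Delta_j+\sum_{j\le n}\eta_j.\qquad\text{Then}\quad\E Q_n\le CR(1+n/N).$$
Put $w_j=x_j-x'_j$. If one of $x_{j-1},x'_{j-1}$ is far, \eqref{top} gives
\begin{equation}\label{mono}
\max w_j\le\max w_{j-1}+\eta_j,\qquad\min w_j\ge\min w_{j-1}-\eta_j.
\end{equation}
If both are near, $\osc w_j\le2R+2\Delta_j$. Going back to the last step of this second kind, we obtain
\begin{equation}\label{proj}
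\osc w_n\le2Q_n.
\end{equation}
Since $R=N^{1/2-\kappa}$, and in view of~\eqref{fg}, it remains to prove
\begin{equation}\label{goal}
\E|V_{0,N}(x)|\le CN^{1/2-\delta}.
\end{equation}

Let $m\le n$. By~\eqref{proj} and~\eqref{top},
\begin{equation}\label{restart}
|V_{0,n}(x)-V_{0,m}(x)-V_{m,n}(x_m)|\le2Q_n.
\end{equation}
Let $T\le\infty$ be the first index $j\ge m$ such that $x_j$ is near. By~\eqref{mono} and~\eqref{proj}, $V_{0,j}(x)$ changes by at most $3Q_n$ between $m$ and $\min(T,n)$. If $T\le n$, we apply~\eqref{restart} at time $T$, where $x_T$ is within $R$ of a constant vector. This gives
\begin{equation}\label{star}
\big|V_{0,n}(x)-V_{0,m}(x)-1_{\{T\le n\}}V_{T,n}(0)\big|\le7Q_n.
\end{equation}

Suppose that the full face is thin. For $T\le N$,
$$|V_{T,N}(0)|\le\sum_{j\le N}\big(\osc g_j(0)+\osc g'_j(0)+|g_j(0)_1-g'_j(0)_1|\big).$$
Since $\eps_0\le1/N$, each term has mean at most $C/N$ when $A$ is large. So~\eqref{goal} follows from~\eqref{star} with $m=0$. From now on the full face is not thin.

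\medskip\noindent\emph{Step 2: the mean of $V$.}
Let $\zeta$ be an independent exponential variable of mean one. For $t\ge1$, set
$$B(t)=t^{-1/2}\,\E\big[G_{0,\lfloor t\zeta\rfloor}(0)_1\big].$$
Lemma~\ref{maxi} gives $|\E G_{0,n}(0)-\E G_{0,m}(0)|\le C|n-m|^{1/2}$. So $B$ is bounded and continuous, and
\begin{equation}\label{hold}
|B(t')-B(t)|\le C\big((t'-t+1)/t\big)^{1/2}\qquad(t\le t'\le2t).
\end{equation}
Together with~\eqref{fg}, the same bound gives, for $u\in[\frac12,1]$,
\begin{equation}\label{UB}
U(u):=\E V_{0,\lfloor uN\zeta\rfloor}(0)=\sqrt{uN}\,\big(B(uN\ell)-B(uN\ell')\big)+O(1).
\end{equation}

Let $\zeta'$ be another independent exponential variable, of rate $1/u-1$ (infinite if $u=1$). Put $n=\lfloor N\zeta\rfloor$ and $m=\lfloor N\zeta'\rfloor$, so that $\min(m,n)$ has the law of $\lfloor uN\zeta\rfloor$. Start from $x=0$, and define $T\ge m$ as above. By the strong Markov property and the lack of memory of $n$,
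$$\E\big[1_{\{T\le n\}}V_{T,n}(0)\big]=\P(T\le n)\,U(1).$$
Integrating~\eqref{star} over $\{m\le n\}$, we find
$$U(u)=\pi\,U(1)+O(R),\qquad\pi=\P(T>n)\ge\P(\zeta'>\zeta+1/N)\ge\tfrac14.$$
The time $T$ is defined by the first sequence alone. Hence \emph{$\pi$ depends only on $N$, $\ell$ and $u$, and not on $\ell'$ or on the coupling.} With $\rho=\pi/\sqrt u$, \eqref{UB} becomes
$$B(uN\ell)-B(uN\ell')=\rho\,\big(B(N\ell)-B(N\ell')\big)+O(N^{-\kappa}).$$
Fix $\ell=N^A$. By hypothesis, good couplings exist for every $\ell'\ge N^A$. Subtract the relations for two values of $\ell'$, and use~\eqref{hold} to pass to real arguments. We obtain~\eqref{ren} for all $t,t'\ge N^{A+1}$, with error $O(N^{-\kappa})$.

Since $N$ is arbitrary, Lemma~\ref{real} shows that $B$ converges at a polynomial rate. After increasing $A$, \eqref{UB} therefore gives $|U(1)|\le C$ for all $\ell,\ell'\ge N^A$.

We return to deterministic times and arbitrary $x\in\cE$. Let $a_j=\E V_{0,j}(x)$ and $\bar a_j=\E\, a_{j+n}$, where $n=\lfloor N\zeta\rfloor$. Applying~\eqref{star} between $j$ and $j+n$ as above gives $|\bar a_j-a_j|\le|U(1)|+CR\le CR$ for $j\le N$. With $q=\exp(-1/N)$, we have $\bar a_j=(1-q)a_j+q\,\bar a_{j+1}$, so
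$$q\,(\bar a_{j+1}-\bar a_j)=(1-q)(\bar a_j-a_j)=O(R/N).$$
Since $a_0=0$, summation yields
\begin{equation}\label{mean}
|\E V_{0,j}(x)|\le CR\qquad(j\le N).
\end{equation}

\medskip\noindent\emph{Step 3: the coordinates are seldom close together.}
Let $b(n)=\E\osc G_{0,n}(0)/\sqrt n$. By~\eqref{proj}, \eqref{fg} and Lemma~\ref{tools}~ii), $|b(n)-b(n')|\le CN^{-\kappa}$ for all $n,n'\ge N^{A+1}$. So $b(n)$ converges at a polynomial rate. Its limit $b_\infty$ is positive, because the full face is not thin.

For large $A$, \eqref{fg} now gives $\E\osc g_{0,j}(0)\ge b_\infty\sqrt j/2$ for $1\le j\le N$. By~\eqref{move} and the Paley--Zygmund inequality, there is $c\in(0,1)$ such that
\begin{equation}\label{PZ}
\P\big(\osc g_{0,j}(0)\ge c\sqrt j\big)\ge c\qquad(1\le j\le N).
\end{equation}

Set $M=\lfloor N^{\kappa/2}\rfloor$, $h=\lfloor N/M\rfloor$ and $\sigma=M^{1/p}$. As~\eqref{goal} is trivial for bounded $N$, we may assume $\sigma\sqrt h\ge2R$. Let $z_i=x_{ih}/\sqrt h$, and call $i$ a \emph{visit} if $\osc z_i\le\sigma$. Let $\nu(n)$ be the supremum over $x\in\cE$ of the mean number of visits in $[0,n)$. We claim that
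\begin{equation}\label{visits}
\nu(M)\le CM^{1-\delta}.
\end{equation}

Let $\sigma^2\le n\le M$. By~\eqref{move}, there is a constant $C_1$ such that a window of $n$ indices starting with $\osc z_i>C_1\sqrt n$ contains no visit with probability at least $\frac12$. Fix an integer $L$ with $c\sqrt{L-1}>2C_1$. Suppose $Ln\le M$, and divide $[0,Ln)$ into $L$ windows.

If $\osc z_0>C_1\sqrt n$, the first window has no visit with probability at least $\frac12$. Otherwise, \eqref{PZ} and nonexpansiveness give $\osc z_{(L-1)n}>C_1\sqrt n$ with probability at least $c$. Then the last window has no visit with probability at least $c/2$.

By the Markov property at its first visit, each window contributes at most $\nu(n)$ times the probability that it contains a visit. Therefore $\nu(Ln)\le(L-c/2)\,\nu(n)$. We iterate this from $n=\lceil\sigma^2\rceil$. Since $\nu$ is nondecreasing and subadditive and $M/\sigma^2=M^{2\kappa}$, we get~\eqref{visits}.

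\medskip\noindent\emph{Step 4: the fluctuations of $V$.}
For $0\le i<M$, let $\xi_i=V_{ih,(i+1)h}(x_{ih})$, and let $\E_i$ be the conditional expectation given the first $ih$ pairs of maps. By~\eqref{restart} and~\eqref{move}, $V_{0,N}(x)$ is within $CMR$ in mean of $\sum_i\xi_i$.

Suppose that $i$ is not a visit. To reach a near point within $h$ steps, the trajectory must move from $x_{ih}$ by at least $\sigma\sqrt h/4$. By~\eqref{move}, this has conditional probability at most $C\sigma^{-p}$. We use~\eqref{move} and H\"older's inequality on this event, and~\eqref{star} on its complement:
$$\E_i|\xi_i|\le CR+C\sqrt h\,\sigma^{1-p}.$$

If $i$ is a visit, then $|\E_i\xi_i|\le CR$ by~\eqref{mean}, and $\E_i\xi_i^2\le Ch$ by~\eqref{move}. The sum of the $\xi_i-\E_i\xi_i$ over the visits is a martingale sum, whose second moment is at most $Ch\,\nu(M)$. Adding up and using~\eqref{visits}, we obtain
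$$\E|V_{0,N}(x)|\le C\Big(MR+\sqrt h\,M^{1/p}+\sqrt{h\,\nu(M)}\Big)\le C\sqrt N\,\big(N^{-\kappa/2}+M^{-\kappa}+M^{-\delta}\big).$$
This is~\eqref{goal}.
\end{proof}

\end{document}
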